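\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}

\title[Log del Pezzo surfaces of index 2 over any field]
{Classification of log del Pezzo surfaces of index $2$ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to isomorphism, del Pezzo surfaces with log terminal singularities of index $2$ over an arbitrary field, perfect or not. Alexeev and Nikulin classified these surfaces over $\bC$, and Nakayama over algebraically closed fields.

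There are thirteen types. Seven account for the classical list. The other six exist only over imperfect fields of characteristic $2$. We find all possible values of the degree and the irregularity: both are unbounded, and the inequality $h^1(\cO)\le K^2+1$ is sharp. In every other characteristic the surfaces remain log del Pezzo over the algebraic closure.

As an application, a surface of degree at least $3$ is rational over the ground field if and only if its minimal resolution has a rational point.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Historical remarks and the principle of classification}
Let $k$ be a field of characteristic $p\ge0$. A \emph{log del Pezzo surface} over $k$ is a normal projective surface $Z$ with $H^0(\cO_Z)=k$, log terminal singularities and ample $-K_Z$. It has \emph{index $2$} if $2K_Z$ is Cartier and $K_Z$ is not.

For $k=\bC$, Alexeev and Nikulin \cite{AN} classified the surfaces of index $\le2$ by means of K3 surfaces with an involution. Ten of their fifty main invariants belong to the classical Gorenstein case, and forty to index $2$. At the end of their work they ask what happens in positive characteristic, and what the arithmetic of these surfaces is. Nakayama \cite{Na} classified the surfaces of index $2$ over algebraically closed fields of any characteristic. Equations are given in \cite{Na,KK}. Fujita and Yasutake \cite{FY} treated index $3$, also over algebraically closed fields.

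Over an imperfect field, such as the function field of the base of a Mori fibre space, one cannot pass to the algebraic closure, because $Z\otimes\bar k$ may be non-normal or non-reduced. Del Pezzo surfaces with $H^1(\cO)\neq0$ were found by Schr\"oer, Maddock and Tanaka \cite{Sc,Ma,T3}, and unbounded families of regular ones by Tanaka \cite{T4}. There are general vanishing and boundedness theorems under assumptions on the characteristic, on $Z\otimes\bar k$, or on $[k:k^p]$; see \cite{BT,BM,BTW}.

We classify the surfaces of index $2$ \emph{with no assumption on $k$ or on $Z\otimes\bar k$}. We attach to $Z$ canonical data, defined over $k$, from which it can be rebuilt, and we list these data. Thus the classification is up to $k$-isomorphism. Gorenstein surfaces are not treated here.

\subsection{The adjoint divisor and inseparable covers}
Let $\pi\colon Y\to Z$ be the minimal resolution. Put
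\[
L=\pi^*(-2K_Z),\qquad M=K_Y+L .
\]
We prove that $M$ is nef and not numerically trivial. We say that $Z$ is of \emph{birational type} if $M^2>0$, and of \emph{conic type} if $M^2=0$.

The use of $M$, and the description of $Y$ by a finite subscheme of a curve on a simpler surface, are taken from Nakayama \cite{Na}. Where Kodaira vanishing fails we use Ekedahl's inseparable cover \cite{Ek}, as Maddock \cite{Ma} did for regular del Pezzo surfaces. Our examples are quotients by derivations, like his. The main new difficulty is in the conic type, where the base of the fibration can have large genus. We control it by a tower of two inseparable double covers whose total spaces are conics.

\subsection{Final classification results}
The \emph{main invariants} of $Z$ are
\[
d=K_Z^2,\qquad \chi=\chi(\cO_Z)=1-h^1(\cO_Z),
\]
both computed over $k$. A \emph{conic over a field $F$} is a curve of degree $2$ in $\bP^2_F$; in particular $\bP^1_F$ is a conic. In characteristic $2$, a \emph{quasilinear conic} over $F$ is one of the form
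\begin{equation}\label{ql}
x_0^2+ax_1^2+bx_2^2=0,\qquad [F(\sqrt a,\sqrt b):F]=4 .
\end{equation}
A finite subscheme of a regular surface is \emph{curvilinear} if at each of its points its ideal is $(x,y^m)$ for some regular parameters $x,y$.

\begin{mainthm}\label{A}
Isomorphism classes of log del Pezzo surfaces of index $2$ and of birational type over $k$ correspond bijectively to isomorphism classes of triples $(S,E,\Delta)$. Here $(S,E)$ is a pair from Table~1, and $\Delta$ is any curvilinear effective Cartier divisor on $E$ in the class $(-2K_S-E)|_E$. The surface $Y$ is the minimal resolution of the blowup of $S$ along $\Delta$. In all cases $\chi=1$.
\end{mainthm}

\begin{center}\small
\textbf{Table 1.} Surfaces of birational type.\\[4pt]
\begin{tabular}{|c|p{6cm}|p{4.3cm}|c|c|}\hline
Type & $S$ & $E$ & $\deg\Delta$ & $d$\\\hline\hline
I & $\bP^2$ & a reduced conic & $8$ & $2$\\\hline
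II & the minimal resolution of a quadric in $\bP^3$ with canonical singularities & the pullback of a reduced plane section & $6$ & $3$\\\hline
III & $\bP(\cO\oplus\mathfrak n)$ over a regular conic, $\deg\mathfrak n=n$, $-1\le n\le4$ & a section with square $-n$ & $4-n$ & $n+5$\\\hline
IV & $\bF_n$, $1\le n\le3$ & the negative section plus a fibre over a $k$-point & $6-n$ & $n+3$\\\hline
V & $\bP^2$ & a line & $5$ & $5$\\\hline
VI & $V_F$ \ ($p=2$) & a member of $|H|$ & $12$ & $6$\\\hline
\end{tabular}
\end{center}

\medskip
In type VI, $F/k$ is an extension of degree $8$ with $F^2\subset k$, and $V_F$ is an explicit quotient of $\bP^2_F$ with $-K=2H$ and $K^2=16$ (Section~\ref{secV}). A regular del Pezzo surface with these invariants appears in \cite[Example 5.4]{T4}.

To describe the conic type, let $B$ be a regular curve with $H^0(\cO_B)=k$. Let $\psi\colon\Gamma\to B$ be a double cover, that is, a finite flat morphism of degree $2$. Assume that $\Gamma$ is reduced and $\chi(\cO_\Gamma)>0$. Put
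\[
\cA=\psi_*\cO_\Gamma,\qquad \lambda=\cA/\cO_B,\qquad N=\lambda\otimes\omega_B^{-1}.
\]
The kernel of the multiplication $\Sym^2\cA\to\cA$ is a line subbundle $\nu\colon\lambda^2\to\Sym^2\cA$. Choose an extension and a lifting of $\nu$:
\begin{equation}\label{ext}
0\to N^2\xrightarrow{\ s\ }\cV\to\cA\to0,\qquad Q\colon\lambda^2\to\Sym^2\cV .
\end{equation}
The equation $Q=0$ defines a conic bundle $T\subset\bP(\cV)=\Proj\Sym\cV$, on which $s=0$ cuts out a copy of $\Gamma$. If $T$ is normal, we call $(T,\Gamma)$ a \emph{marked conic bundle} over $\psi$.

\begin{mainthm}\label{B}
Isomorphism classes of log del Pezzo surfaces of index $2$ and of conic type over $k$ correspond bijectively to isomorphism classes of marked conic bundles $(T,\Gamma)$. The surface $Z$ is obtained from $T$ by contracting $\Gamma$, and $d=\chi(\cO_\Gamma)$, $\chi=\chi(\cO_B)$. The cover $\psi$ belongs to Table~2.

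In types VII--XII the extension \eqref{ext} splits, and
\begin{equation}\label{split}
Q=\nu+s\,b+s^2f,\qquad b\in H^0(\Gamma,\psi^*\omega_B^{-2}),\quad f\in H^0(B,N^2\otimes\omega_B^{-2}).
\end{equation}
Any $b,f$ for which $T$ is normal can be taken. If $\Gamma$ is regular, this means only that the generic fibre is regular. In type XIII every cover carries exactly one marked conic bundle.
\end{mainthm}

\begin{center}\small
\textbf{Table 2.} Surfaces of conic type. Here $k'=H^0(\cO_\Gamma)$ and $\dim_kk'=d$.\\[4pt]
\begin{tabular}{|c|c|c|p{9.3cm}|}\hline
Type & $\chi$ & $d$ & $\Gamma\to B$\\\hline\hline
VII & $1$ & $1$ & $B=\bP^1$, and $\Gamma$ is a reduced conic over $k$\\\hline
VIII & $1$ & $2$ & $B$ is a regular conic, $\Gamma=B\otimes k'$, and $k'$ is reduced\\\hline\hline
IX & $1$ & $4$ & $B$ is a conic \eqref{ql}, $k'=k(\sqrt a,\sqrt b)$, $\Gamma=(B\otimes k')_{\rm red}$\\\hline
X & $0$ & $2^r$, $r\ge0$ & $\Gamma$ is an integral conic over $k'$\\\hline
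XI & $-d/4$ & $2^r$, $r\ge2$ & $\Gamma$ is an integral conic over $k'$\\\hline
XII & $-d/2$ & $2^r$, $r\ge1$ & $\Gamma$ is an integral conic over $k'$\\\hline
XIII & $-d$ & $2^r$, $r\ge0$ & $\Gamma$ is a conic \eqref{ql} over $k'$ with $a,b\in k$\\\hline
\end{tabular}\\[4pt]
In types IX--XIII, $p=2$ and $\psi$ is purely inseparable.
\end{center}

\medskip
For example, in type VII equation \eqref{split} reads
\begin{equation}\label{VII}
z^2+a_1yz+a_2y^2+a_3sz+a_4sy+a_6s^2=0,
\end{equation}
where $a_i$ is a form of degree $i$ in the coordinates $x_0,x_1$ of $\bP^1$.

For orientation, we record where the cases $11,\dots,50$ of \cite[Table 3]{AN} lie when $k=\bC$. This list is not used below.

\begin{center}\small
\begin{tabular}{ll@{\qquad}ll}
I: & 19, 26, 32, 38, 43, 46 & V: & 15\\
II: & 18, 24, 30, 31, 37, 42 & VII: & 20, 27, 33, 39, 44, 45, 47--50\\
III: & 11--14, 16, 17 & VIII: & 25\\
IV: & 21--23, 28, 29, 34--36, 40, 41 & &
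\end{tabular}
\end{center}

\begin{mainthm}\label{C}
Let $Z$ be a log del Pezzo surface of index $2$ over $k$.
\begin{enumerate}
\item If $p\neq2$, then $Z\otimes\bar k$ is a log del Pezzo surface of index $2$. Moreover $\chi=1$ and $1\le d\le9$.
\item A pair of integers $(\chi,d)$ occurs over some field of characteristic $2$ if and only if either $\chi=1$ and $1\le d\le 9$, or $d=2^r$ with $r\ge0$ and
\[
\chi\in\{0,\,-d/4,\,-d/2,\,-d\}.
\]
Thus $h^1(\cO_Z)\le d+1$, with equality exactly in type XIII.
\item If $p=2$, then $d\le\max(9,[k:k^2])$ and $h^1(\cO_Z)\le1+\frac14[k:k^2]$.
\end{enumerate}
\end{mainthm}

Part (1) has no analogue for index $1$. In characteristic $3$, a diagonal cubic surface with independent variables as coefficients is regular and geometrically non-reduced. The characteristic $2$ surface of Picard number one constructed in \cite{T3} is of type X with $d=1$.

\begin{mainthm}\label{D}
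Let $Z$ be a log del Pezzo surface of index $2$ and degree $d\ge3$ over any field $k$. Then $Z$ is $k$-rational if and only if $Y(k)\ne\emptyset$. If $k$ is a number field, then $Y$ satisfies the Hasse principle. Both statements fail for $d=1$ and for $d=2$.
\end{mainthm}

\section{Log del Pezzo surfaces of index $2$ and the adjoint divisor}

\subsection{Basic definitions and notation}
Curves and surfaces are projective over $k$. Surfaces are integral and, except in Lemma~\ref{plane}, have $H^0(\cO)=k$. Degrees, intersection numbers and Euler characteristics are taken over $k$. For an integral curve $C$ we put $h_C=h^0(\cO_C)$. This number divides the degree of every line bundle on $C$. If a surface maps onto a curve $B$ with generic fibre $\eta$, then $D\cdot\eta$ is the degree of $D|_\eta$ over $k(B)$.

\subsection{Reminder of facts about surfaces over a field}
We use the following known results.

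\begin{enumerate}
\item[(F1)] \emph{Extremal rays} \cite{T2}. Let $Y$ be regular, with $D$ nef and $K_Y+D$ not nef. Then $K_Y+D$ is negative on an extremal ray, and one of the following holds.

(a) The ray is spanned by a $(-1)$-curve $C$, that is, the exceptional curve of the blowup of a closed point of a regular surface. Here $K_Y\cdot C=-h_C$.

(b) $\rho(Y)=2$, and the ray is contracted by a morphism onto a regular curve $B$ whose generic fibre is a conic over $k(B)$.

(c) $\rho(Y)=1$.

\item[(F2)] \emph{Base point freeness} \cite[Theorem 4.2]{T2}. Let $(Y,\Theta)$ be klt. Let $D$ be a nef Cartier divisor, not numerically trivial, with $D-K_Y-\Theta$ nef and big. Then $|mD|$ is free for all large $m$. Hence $D$ is the pullback of an ample Cartier divisor under a contraction onto a normal variety.

\item[(F3)] \emph{Singularities} \cite{Ko2}. Log terminal surface singularities are rational. The minimal resolution of a rational Gorenstein singularity is crepant.

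\item[(F4)] \emph{Conics} (cf.\ \cite[Lemma 10.6]{Ko2}). A connected reduced Gorenstein curve $C$ with ample $\omega_C^{-1}$ is a conic over $H^0(\cO_C)$. A line bundle on it is determined by its degrees on the components. If these are non-negative, it is globally generated and has no $H^1$. A regular conic is smooth or quasilinear. In characteristic $2$ the conic $x_0^2+ax_1^2+bx_2^2=0$ is regular exactly under the condition in \eqref{ql}.

Reduced conics are semi log canonical \cite[Section 2]{T3}. So, by inversion of adjunction \cite[Theorem 5.1]{T2}, if such a curve $C$ is a Cartier divisor on a surface $T$ with canonical singularities, then $(T,C)$ is log canonical.

\item[(F5)] \emph{Conic bundles} (\cite[Proposition 2.18]{BT}, applied to a relatively minimal model). Let $Y$ be regular and let $\varphi\colon Y\to B$ be a morphism onto a regular curve whose generic fibre is a conic over $k(B)$. Then $R^1\varphi_*\cO_Y=0$. If also $\rho(Y)=2$ and some divisor has degree $1$ on the generic fibre, then $\varphi$ is a $\bP^1$-bundle.

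\item[(F6)] \emph{Base change} \cite[Theorem 1.1]{T1}. Let $W$ be regular and projective, $F=H^0(\cO_W)$, and let $\overline W$ be the normalization of $(W\otimes_F\overline F)_{\rm red}$. The pullback of $K_W$ is $K_{\overline W}+C$ with $C$ effective, and $C=0$ only if $W$ is geometrically normal over $F$.
\end{enumerate}

\subsection{Nefness of the adjoint divisor}
Let $Z$ be a log del Pezzo surface of index $2$. Then
\[
\pi^*K_Z=K_Y+\tfrac12E_Y
\]
for a reduced $\pi$-exceptional divisor $E_Y$. It is non-zero, since otherwise (F2), applied to $-K_Y$, would make $K_Z$ Cartier. We have
\[
M=-K_Y-E_Y,\qquad L=2M+E_Y,\qquad \cO_{E_Y}(L)\cong\cO_{E_Y}.
\]
It follows that
\begin{equation}\label{num}
M\cdot E_Y=K_Y\cdot E_Y=-\tfrac12E_Y^2>0,\qquad d=\tfrac12M\cdot L=M^2+\tfrac12M\cdot E_Y .
\end{equation}

\begin{lemma}\label{nef}
The divisor $M$ is nef.
\end{lemma}

\begin{proof}
Suppose not, and apply (F1) with $D=L$. Case (c) is impossible since $E_Y^2<0$. In case (a) we get $L\cdot C<h_C$, so $L\cdot C=0$. This contradicts the minimality of $\pi$.

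In case (b) we get $L\cdot\eta=1$, because $L$ is big. So $\varphi\colon Y\to B$ is a $\bP^1$-bundle and $E_Y\cdot\eta=3$. Since $\rho(Y)=2$, the curve $E_Y$ is integral. Put $h=h_{E_Y}$. By \eqref{num}, $\omega_{E_Y}=\cO_{E_Y}(-M)$ has negative degree, which must be $-2h$. Hence $K_Y\cdot E_Y=2h$ and $E_Y^2=-4h$.

The divisor $3K_Y+2E_Y$ has degree zero on $\eta$, so its square is zero. This gives $K_Y^2=-8h/9$. On a $\bP^1$-bundle $K_Y^2=-4\deg\omega_B$. Therefore
\[
\varphi^*\omega_B\cdot E_Y=3\deg\omega_B=2h/3 .
\]
This is not a multiple of $h$, a contradiction.
\end{proof}

Since $M-K_Y=L$ is nef and big, (F2) applies to $M$. The next lemma will give the converse parts of Theorems \ref{A} and \ref{B}.

\begin{lemma}\label{converse}
Let $Y$ be a regular surface and $E_Y\neq0$ an effective divisor with $(Y,E_Y)$ log canonical. Put $M=-K_Y-E_Y$ and $L=2M+E_Y$. Suppose that $M$ is nef, $M\cdot L>0$, and $L$ is trivial on $E_Y$. Then $Y$ is the minimal resolution of a log del Pezzo surface $Z$ of index $2$, and $L=\pi^*(-2K_Z)$.
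\end{lemma}

\begin{proof}
The divisor $L$ is nef, $L^2=2M\cdot L>0$, and $(Y,\frac12E_Y)$ is klt. By (F2), $L=\pi^*A$ for a birational contraction $\pi\colon Y\to Z$ and an ample Cartier divisor $A$. As $\pi$ contracts $E_Y$, we have $A\sim-2K_Z$ and $\pi^*K_Z=K_Y+\frac12E_Y$. So $Z$ is log terminal of index $2$. A contracted curve $C$ has $K_Y\cdot C=M\cdot C\ge0$, so $\pi$ is minimal.
\end{proof}

\section{Classification of surfaces of birational type}

\subsection{Reduction to basic pairs}
Let $\Delta$ be a curvilinear subscheme of a regular surface $S$. The blowup of $\Delta$ is normal. Following \cite{Na}, we call its minimal resolution $\sigma\colon Y\to S$ the \emph{elimination} of $\Delta$. Over a point with ideal $(x,y^m)$ it consists of $m$ successive point blowups along the curve $x=0$. With $G=K_Y-\sigma^*K_S$ one has
\[
I_\Delta\cO_Y=\cO_Y(-G),\qquad \sigma_*\cO_Y(-G)=I_\Delta .
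\]

\begin{lemma}\label{elim}
A birational morphism $\sigma\colon Y\to S$ of regular surfaces such that $-K_Y$ is $\sigma$-nef is the elimination of a unique curvilinear subscheme.
\end{lemma}

\begin{proof}
Factor $\sigma$ into point blowups. The curve $C$ created by blowing up $P$ has $K\cdot C=-h_C$. Each later blowup of a point of $C$ of degree $\delta$ over $k(P)$ adds $\delta h_C$ to this number. So at most one point of $C$ is blown up later, and it is $k(P)$-rational.

Thus over each centre $P\in S$ there lies a chain $C_1,\dots,C_m$, and the maximal ideal of $P$ pulls back to $\cO(-\sum C_i)$. Take a regular curve germ transversal to $C_m$ at a $k(P)$-rational point not on $C_{m-1}$. Its image is a regular germ $x=0$ passing through all the centres. Hence near $P$ the morphism $\sigma$ is the elimination of $(x,y^m)$. Uniqueness follows from $I_\Delta=\sigma_*\cO_Y(-G)$.
\end{proof}

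Let $S$ be a regular surface and $E$ a reduced divisor. Put $M_S=-K_S-E$ and $L_S=2M_S+E$. We call $(S,E)$ a \emph{basic pair} if $M_S$ is nef and big, $L_S$ is nef, $M_S\cdot E>0$, and $M_S$ is positive on all $(-1)$-curves.

\begin{proposition}\label{triples}
Surfaces $Z$ of birational type correspond bijectively, up to isomorphism, to triples $(S,E,\Delta)$, where $(S,E)$ is a log canonical basic pair and $\Delta$ is a curvilinear effective Cartier divisor on $E$ in the class $L_S|_E$.
\end{proposition}

\begin{proof}
Given $Z$, let $S$ be the minimal resolution of the surface onto which $M$ contracts $Y$. We get $\sigma\colon Y\to S$. Put $E=\sigma_*E_Y$. Then
\begin{equation}\label{pull}
M=\sigma^*M_S,\qquad E_Y=\sigma^*E-G,\qquad L=\sigma^*L_S-G,
\end{equation}
and $(S,E)$ is a basic pair. Proposition~\ref{pairs} below shows that every basic pair is log canonical.

Since $-K_Y=L-M$ is $\sigma$-nef, $\sigma$ is the elimination of some $\Delta$. As $E_Y$ is effective, $\Delta\subset E$. From $R\sigma_*\cO_Y(G)=\cO_S$ we get $\sigma_*\cO_{E_Y}=\cO_E$. Pushing forward
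\[
0\to\sigma^*\cO_S(L_S-E)\to\cO_Y(L)\to\cO_{E_Y}\to0
\]
now gives $\cO_S(L_S)\otimes I_{\Delta/E}\cong\cO_E$. So $\Delta$ is a Cartier divisor on $E$ in the class $L_S|_E$.

Conversely, given a triple, let $Y$ be the elimination of $\Delta$, and define $E_Y$, $M$, $L$ by \eqref{pull}. The divisor $E_Y$ is effective because $\Delta\subset E$. The pair $(Y,E_Y)$ is log canonical because $K_Y+E_Y=\sigma^*(K_S+E)$. The pullback of the trivial bundle $\cO_S(L_S)\otimes I_{\Delta/E}$ surjects onto $\cO_{E_Y}(L)$, so the latter is trivial. Lemma~\ref{converse} gives $Z$. Since $M_S$ is positive on $(-1)$-curves, the first construction applied to $Z$ returns $(S,E,\Delta)$.
\end{proof}

We shall use the following remark. If $-K_S$ is big and $H^1(\cO_S)=0$, then by Riemann--Roch a numerically trivial line bundle has a section. So numerical and linear equivalence on $S$ coincide.

\subsection{The surfaces $V_F$}\label{secV}
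Let $p=2$ and $F=k(\alpha_0,\alpha_1,\alpha_2)$, where $\alpha_i^2\in k$ and $[F:k]=8$. The derivation
\begin{equation}\label{der}
D=x_0\frac{\partial}{\partial\alpha_0}+x_1\frac{\partial}{\partial\alpha_1}+x_2\frac{\partial}{\partial\alpha_2}
\end{equation}
of $F[x_0,x_1,x_2]$ over $k[x_0,x_1,x_2]$ induces a map $\cO\to\cO(1)$ on $\bP^2_F$. Let $\gamma\colon\bP^2_F\to V_F$ be the quotient whose structure sheaf is the kernel of this map.

On the chart $x_0=1$ the kernel is $A=k[x_1,x_2,u_1,u_2]$, where $u_i=\alpha_i+\alpha_0x_i$, and $F[x_1,x_2]=A\oplus A\alpha_0$. So $\gamma$ is a double cover, and $V=V_F$ is regular by flat descent. Clearly $H^0(\cO_V)=k$. The image of $D$ is a line bundle $\cO_V(H)$ with $\gamma^*\cO_V(H)=\cO(1)$. Thus
\begin{equation}\label{seq}
0\to\cO_V\to\gamma_*\cO_{\bP^2_F}\to\cO_V(H)\to0 .
\end{equation}
The formula $K_{\bP^2}=\gamma^*(K_V-H)$ gives $K_V\equiv-2H$. Also $2H^2=[F:k]$. Taking Euler characteristics in \eqref{seq}, we get $[F:k]=2\chi(\cO_V)+\frac32H^2$, that is,
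\begin{equation}\label{eight}
[F:k]=8\chi(\cO_V).
\end{equation}
Hence $H^1(\cO_V)=0$, $K_V\sim-2H$ and $H^2=4$. Every $E\in|H|$ pulls back to a line, so $E$ is regular.

\subsection{Classification of basic pairs}

\begin{lemma}\label{plane}
Let $W$ be an integral Gorenstein surface with $-K_W\sim A_1+\dots+A_m$, where the $A_i$ are ample Cartier divisors and $m\ge3$. Then $m=3$, $W\cong\bP^2_F$ for $F=H^0(\cO_W)$, and each $A_i$ is the class of a line.
\end{lemma}

\begin{proof}
First consider a normal surface $W'$ with $-K_{W'}\sim\sum A_i+C$, where the $A_i$ are ample Cartier and $C$ is effective. By the negativity lemma, a relation of the same form holds on the minimal resolution, with the pullbacks of the $A_i$. There $K+A_1+A_2$ is not nef. Case (a) of (F1) contradicts minimality. Case (b) is impossible since $A_i\cdot\eta\ge1$. Hence $W'$ is regular and $\rho(W')=1$.

Apply this to the normalization $W'$ of $W$, with $C$ the conductor. So $W'$ is regular. By (F6) we can apply it again, to $\overline{W'}$. This surface is therefore smooth of Picard number one with $-K$ ample, so it is a plane. Comparing degrees, we see that $m=3$, each $A_i$ has degree one, and both the conductor and the divisor in (F6) vanish. Thus $W=W'$ is a form of the plane with a line bundle of degree one.
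\end{proof}

\begin{proposition}\label{pairs}
The basic pairs are exactly the pairs of Table~1. They are log canonical and have $H^1(\cO_S)=0$.
\end{proposition}

\begin{proof}
The pairs of Table~1 are log canonical by (F4). They are basic and have $H^1(\cO_S)=0$ by inspection. Conversely, let $(S,E)$ be basic, and write $M,L$ for $M_S,L_S$.

\emph{Step 1: a criterion for type II.} Suppose that $H^1(\cO_S)=0$, that $E$ is a conic over $k$, and that $M^2=E^2=2$. Adjunction gives $M\cdot E=2$, so $M\sim E$ by the Hodge index theorem. By (F4), $|E|$ is free and $h^0(\cO_S(E))=4$. It maps $S$ birationally onto a quadric $S_0\subset\bP^3$. The divisor $K_S=-2E$ is the pullback of $K_{S_0}$, so $S_0$ is normal with canonical singularities. The resolution is minimal because $M$ is positive on $(-1)$-curves. This is type II.

Now $K_S+M=-E$ is not nef, and we apply (F1). Case (a) would give a $(-1)$-curve with $M\cdot C=0$. Two cases remain.

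\emph{Step 2: case (b).} Here $M\cdot\eta=E\cdot\eta=1$. So $\varphi\colon S\to B$ is a $\bP^1$-bundle and $E=\Sigma+\varphi^*\mathfrak b$, where $\Sigma$ is a section and $\mathfrak b$ is a reduced divisor. Put $\beta=\deg\mathfrak b$ and $n=-\Sigma^2$. By adjunction,
\[
\deg\omega_B=-M\cdot\Sigma-\beta=-M\cdot E<0 .
\]
So $B$ is a regular conic and $H^1(\cO_S)=0$. We find
\[
M\cdot\Sigma=2-\beta\ge0,\qquad M^2=n+4-2\beta>0,\qquad L\cdot\Sigma=4-\beta-n\ge0 .
\]
If $n$ or $\beta$ is odd, then $B=\bP^1$.

If $M^2=1$, then $n$ is odd and $S$ is a Hirzebruch surface. A nef class of square $1$ and fibre degree $1$ exists only on $\bF_1$, where it vanishes on the $(-1)$-curve. So $M^2\ge2$. If $(\beta,n)=(0,-2)$, Step 1 applies.

In all other cases $n\ge-1$, so the extension $0\to\cO_B\to\varphi_*\cO_S(\Sigma)\to\cO_\Sigma(\Sigma)\to0$ splits. For $\beta=0$ we get type III. For $\beta=1$ we get type IV if $n\ge1$, and the split smooth quadric if $n=0$. For $\beta=2$ we have $n=2$. Then $S$ resolves the quadric cone over $B$, and $E$ is the pullback of a plane section through the vertex.

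\emph{Step 3: case (c), with $H^1(\cO_S(-E))=0$.} In case (c) both $M$ and $E$ are ample, so $E$ is a conic over $H^0(\cO_E)$ by (F4). The vanishing gives $H^0(\cO_E)=k$ and $H^1(\cO_S)=0$. Hence $M\cdot E=2$ and $M^2E^2=4$. If $E^2=2$, Step 1 applies. Otherwise $-K_S\sim3E$ or $-K_S\sim3M$, and Lemma~\ref{plane} gives type V or type I.

\emph{Step 4: case (c), with $H^1(\cO_S(-E))\ne0$.} Then $p>0$ by Kodaira vanishing. Since $H^1(\cO_S(-mE))=0$ for large $m$, there is $j\ge0$ such that Frobenius kills a non-zero class in $H^1(\cO_S(-A))$, where $A=p^jE$.

Such a class defines a finite flat purely inseparable morphism $\gamma\colon W\to S$ of degree $p$, with $W$ integral and Gorenstein and $K_W=\gamma^*(K_S-(p-1)A)$. For $p=2$ one has $\gamma_*\cO_W/\cO_S\cong\cO_S(A)$. See \cite{Ek}, \cite[II.6.1]{Ko1}, \cite{Ma}. Thus
\[
-K_W=\gamma^*\bigl(M+E+(p-1)p^jE\bigr).
\]
By Lemma~\ref{plane}, $p=2$, $j=0$, $W=\bP^2_F$, and $\gamma^*M$ and $\gamma^*E$ are classes of lines.

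So we have a sequence \eqref{seq} with $S,E$ in place of $V,H$, and the computation \eqref{eight} applies. As $\chi(\cO_S)\le1$, it gives $H^1(\cO_S)=0$ and $[F:k]=8$. Squares of functions on $W$ lie in $\cO_S$. Hence $F=k(\alpha_0,\alpha_1,\alpha_2)$ with $\alpha_i^2\in k$.

The quotient map in \eqref{seq} defines a derivation $D\colon\cO_W\to\gamma^*\cO_S(E)=\cO(1)$ with kernel $\cO_S$. It maps $F$ onto $\gamma^*H^0(\cO_S(E))$, since $H^1(\cO_S)=0$. The same vanishing and (F4) show that $|E|$ is free. By the Leibniz rule, the three sections $x_i=D\alpha_i$ therefore have no common zero. So they are homogeneous coordinates on $W$. Their ratios lie in $k(S)$ and are killed by $D$. Thus $D$ is the derivation \eqref{der}, and we get type VI.
\end{proof}

Propositions \ref{triples} and \ref{pairs} prove Theorem~\ref{A}. The last two columns of Table~1 are $L_S\cdot E$ and $M_S^2+\frac12M_S\cdot E$.

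\section{Classification of surfaces of conic type}

\subsection{Reduction to marked conic bundles}
Let $\psi\colon\Gamma\to B$ be a double cover as in the Introduction. Write $d=\chi(\cO_\Gamma)$ and $\chi=\chi(\cO_B)$. Then
\begin{equation}\label{deg}
\deg\lambda=d-2\chi,\qquad \deg N=d,\qquad \omega_\Gamma=\psi^*(\omega_B\otimes\lambda^{-1})=\psi^*N^{-1}.
\end{equation}
By (F4) the connected components of $\Gamma$ are conics, and $k'=H^0(\cO_\Gamma)$ has dimension $d$. Locally $\cA=\cO_B[w]/(w^2+a_1w+a_2)$. Writing $y,z$ for $1,w$ regarded as elements of $\Sym^1\cA$, we have $\nu=z^2+a_1yz+a_2y^2$.

\begin{proposition}\label{bundles}
Surfaces $Z$ of conic type correspond bijectively, up to isomorphism, to marked conic bundles. The main invariants of $Z$ are $\chi(\cO_\Gamma)$ and $\chi(\cO_B)$.
\end{proposition}

\begin{proof}
Let $Z$ be of conic type. By (F2), $M=\varphi^*N$ for a contraction $\varphi\colon Y\to B$ onto a regular curve and an ample line bundle $N$. We have $-K_Y\cdot\eta=L\cdot\eta>0$. So $\eta$ is a conic, and $R^1\varphi_*\cO_Y=0$ by (F5). Consequently $R^1\varphi_*\cO_{E_Y}=0$, and $R^1\varphi_*\omega_Y=\omega_B$ by duality.

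Put $\cA=\varphi_*\cO_{E_Y}$. Since $\cO_Y(-E_Y)=\omega_Y\otimes\varphi^*N$, there is an exact sequence
\[
0\to\cO_B\to\cA\to\omega_B\otimes N\to0 .
\]
So $\Gamma=\Spec\cA$ is a reduced double cover of $B$, and $N=\lambda\otimes\omega_B^{-1}$. By \eqref{num}, $\chi(\cO_\Gamma)=\chi(\cO_{E_Y})=\frac12M\cdot E_Y=K_Z^2$. By (F3), $\chi(\cO_Z)=\chi(\cO_Y)=\chi(\cO_B)$.

Let $s$ be the equation of $E_Y$, and fix a trivialization of $L$ on $E_Y$. For $m\ge1$ we have
\[
0\to\cO_Y((m-1)L)\otimes\varphi^*N^2\xrightarrow{\ s\ }\cO_Y(mL)\to\cO_{E_Y}\to0 .
\]
By induction $R^1\varphi_*\cO_Y(mL)=0$ for all $m\ge0$. So $L$ is $\varphi$-generated, and the algebra $\cR=\bigoplus_{m\ge0}\varphi_*\cO_Y(mL)$ satisfies
\[
\cR/(s)=\cO_B\oplus\cA\oplus\cA\oplus\cdots=\Sym\cA/(\nu).
\]
As $s$ is not a zero divisor, $\cR=\Sym\cV/(Q)$ with $\cV=\cR_1$ and $Q$ as in \eqref{ext}. The surface $T=\Proj\cR$ is normal. The morphism $Y\to T$ is birational and contracts only curves with $K_Y\cdot C=0$. Thus $Y$ is the minimal resolution of $T$, and $E_Y$ is the pullback of $\Gamma$. A curve on $T$ outside $\Gamma$ has positive degree on $\cO_T(1)=\cO_T(\Gamma)\otimes N^2$. So $T\to Z$ contracts exactly $\Gamma$.

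Conversely, let $(T,\Gamma)$ be a marked conic bundle. Adjunction in $\bP(\cV)$ shows that $-K_T-\Gamma$ is the pullback of $N$. The bundle $\cO_T(1)=\cO_T(\Gamma)\otimes N^2$ is trivial on $\Gamma$. Let $Y$ be the minimal resolution of $T$, and $E_Y$ the pullback of $\Gamma$. By (F5) and the Leray spectral sequence, $T$ has rational singularities. They are Gorenstein, so $Y\to T$ is crepant. By (F4) the pair $(Y,E_Y)$ is log canonical. Now Lemma~\ref{converse} applies with $M=\varphi^*N$. The two constructions are inverse to each other.
\end{proof}

\begin{lemma}\label{normal}
If $\Gamma$ is regular, then the conic bundle $T$ defined by \eqref{ext} is normal if and only if its generic fibre is regular.
\end{lemma}

\begin{proof}
The hypersurface $T$ is regular along the regular Cartier divisor $\Gamma$. This divisor meets every component of every fibre. So a curve of singular points on $T$ must dominate $B$.
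\end{proof}

\subsection{Classification of the double covers}

\begin{lemma}\label{line}
Let $C'\to C$ be a double cover, where $C$ is an integral conic over $F$, $C'$ is an integral conic over $F'$, and $[F':F]=4$. Then $C$ is a quasilinear conic \eqref{ql}, $F'=F(\sqrt a,\sqrt b)$, and $C'=(C\otimes_FF')_{\rm red}$. Conversely, this formula gives a double cover of every quasilinear conic.
\end{lemma}

\begin{proof}
The pullback of $\cO_C(1)$ has degree $1$ over $F'$. So $C'\cong\bP^1_{F'}$, and $C'$ embeds in $C\otimes F'$ as a line. Thus $C$ is not smooth. It is regular by flat descent, hence quasilinear. The line $x_0+\sqrt a\,x_1+\sqrt b\,x_2=0$ is defined over $F'$, so $F'=F(\sqrt a,\sqrt b)$. The converse follows by comparing the degrees of $\cO(1)$ on the conic and on this line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{bundles} and Lemma~\ref{normal}, it remains to classify marked conic bundles. Note that $\chi\le1$ and $d\ge1$.

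\emph{Step 1: $\deg\lambda\le0$.} By \eqref{deg}, $\chi=1$ and $d\le2$. So $B$ is a regular conic. If $d=1$, then $\deg N=1$ and $B=\bP^1$. If $d=2$, then $\lambda$ has degree zero and has a section coming from $k'$, so $\cA=\cO_B\otimes k'$. These are types VII and VIII.

\emph{Step 2: $\deg\lambda>0$.} The discriminant $a_1^2-4a_2$ is a global section of $\lambda^{-2}$, so it vanishes. As $\Gamma$ is reduced, this forces $p=2$ and $a_1=0$. Thus locally
\[
\cA=\cO_B[w]/(w^2-a),\qquad a\notin k(B)^2 .
\]
So $\Gamma$ is integral, $\psi$ is purely inseparable, and $k'$ is a field with $k'^2\subset k$. In particular $d$ is a power of $2$.

If $\chi=1$, then $d>2$, and $d$ divides $\deg\psi^*\omega_B=-4$. So $d=4$, and Lemma~\ref{line} gives type IX. If $\chi=0$, we have type X.

\emph{Step 3: $\chi<0$; the second cover.} Choose a local basis $s,y,z$ of $\cV$ in which $y,z$ lift $1,w$. Then
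\[
Q=z^2+ay^2+s(b_1y+b_2z)+fs^2 .
\]
In characteristic $2$ there is a map $\Sym^2\cV\to\bigwedge^2\cV$, $uv\mapsto u\wedge v$. It sends $Q$ to $s\wedge(b_1y+b_2z)$. This is a global section of
\[
\lambda^{-2}\otimes N^2\otimes\cA=\psi_*\psi^*\omega_B^{-2},
\]
and it vanishes because $\deg\omega_B>0$. Hence
\begin{equation}\label{diag}
Q=z^2+ay^2+fs^2 .
\end{equation}

Let $U$ be the kernel of $\psi^*\cV\to\psi^*\cA\to\cO_\Gamma$. It is an extension of $\psi^*\lambda$ by $\psi^*N^2$, with local basis $s$ and $u=z+wy$. We have $\psi^*Q=u^2+fs^2$. This equation defines a curve $\Gamma'\subset\bP(U)$, which is a double cover of $\Gamma$. Locally
\[
\cO_{\Gamma'}=\cO_\Gamma[\tau]/(\tau^2-f),\qquad \tau=u/s,
\]
and globally $\cO_{\Gamma'}/\cO_\Gamma=\psi^*(\lambda\otimes N^{-2})$. By \eqref{deg}, $\omega_{\Gamma'}$ is therefore the pullback of
\[
N^{-1}\otimes\lambda^{-1}\otimes N^2=\omega_B^{-1}.
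\]

The generic fibre \eqref{diag} is regular, so $[k(B)(\sqrt a,\sqrt f):k(B)]=4$. Hence $\Gamma'$ is integral. By (F4) it is a conic over a field $k''\supset k'$, and
\begin{equation}\label{kk}
[k'':k]=-\tfrac12\deg\omega_{\Gamma'}=-4\chi,\qquad k''^2\subset k .
\end{equation}
The number $[k'':k]$ is a multiple of $d$. It divides the degree $4d$ of the pullback of $N$ to $\Gamma'$. So
\[
-4\chi\in\{d,\,2d,\,4d\}.
\]
The first two values give types XI and XII. For the third, Lemma~\ref{line} shows that $\Gamma$ is quasilinear and that $\Gamma'$ is determined by $\Gamma$. The coefficients of $\Gamma$ lie in $k$ because $k''^2\subset k$. This is type XIII.

\emph{Step 4: the equation in types VII--XII.} Since $\cA^\vee\cong\cA\otimes\lambda^{-1}$, we have
\[
\Ext^1(\cA,N^2)=H^1\bigl(\Gamma,\psi^*(N^2\otimes\lambda^{-1})\bigr).
\]
In these types $\deg(N^2\otimes\lambda^{-1})=d+2\chi\ge0$, so the group vanishes by (F4). Decomposing $\Sym^2(N^2\oplus\cA)$ gives \eqref{split}.

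\emph{Step 5: uniqueness in type XIII.} Let $\cA'$ be the direct image of $\cO_{\Gamma'}$ on $B$. Then $\cA'=\psi_*U\otimes N^{-2}$, with local basis $1,w,\tau,w\tau$. The map $\psi_*U\subset\cV\otimes\cA\to\cV\otimes\lambda$ sends $s,ws,u,wu$ to $0,s,y,z$. So it gives an isomorphism
\[
\cA'/\cO_B\cong\cV\otimes\lambda\otimes N^{-2},\qquad w\mapsto s,\quad\tau\mapsto y,\quad w\tau\mapsto z .
\]
A linear form $\ell$ on $\cA'/\cO_B$ defines an alternating form $(g,h)\mapsto\ell(gh)$ on $\cA'$. Its Pfaffian is
\begin{equation}\label{pf}
\ell(w\tau)^2+a\,\ell(\tau)^2+f\,\ell(w)^2,
\end{equation}
which is \eqref{diag}. Thus $T\subset\bP(\cA'/\cO_B)$ is the zero scheme of the Pfaffian, and $\Gamma$ is its intersection with $\bP(\cA'/\cA)$. So $(T,\Gamma)$ is determined by $\Gamma'\to\Gamma\to B$, and hence by $\psi$.

\emph{Step 6: existence in type XIII.} Let $\psi$ be any cover of type XIII, and let $\Gamma'\to\Gamma$ be the cover of Lemma~\ref{line}. The coefficients of $\Gamma$ lie in $k$, so $k(\Gamma')^2\subset k(B)$. Hence locally $\cA'=\cO_B[w,\tau]$ with $w^2=a$ and $\tau^2=f$ in $\cO_B$.

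The line bundle $\cO_{\Gamma'}/\cO_\Gamma$ has degree $4d-2d=2d$. So does $\psi^*(\lambda\otimes N^{-2})$, and the two are isomorphic by (F4). Therefore $\cV=(\cA'/\cO_B)\otimes\lambda^{-1}\otimes N^2$ is an extension of $\cA$ by $N^2$, and the Pfaffian \eqref{pf} lifts $\nu$. The generic fibre of the resulting conic bundle is regular, since $[k(\Gamma'):k(B)]=4$. By Lemma~\ref{normal}, it is a marked conic bundle.
\end{proof}

\subsection{Existence of the inseparable types}

\begin{proposition}\label{exist}
Every pair $(\chi,d)$ in rows IX--XIII of Table~2 occurs over a finitely generated field of characteristic $2$.
\end{proposition}

\begin{proof}
It suffices to construct a cover of the required type with $\Gamma$ regular, together with an element $c\in k$ which is not a square in $k'$. Indeed, type XIII then exists by Theorem~\ref{B}. In types IX--XII the bundle $\psi^*(N\otimes\omega_B^{-1})$ has non-negative degree, so it has a section $g\ne0$. The square $g^2$ descends to $B$. Take $Q=\nu+cg^2s^2$. Its generic fibre is regular because $c\notin k(\Gamma)^2$, and Lemma~\ref{normal} applies.

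Below $a_0,a,b,c$ are independent variables, and $C$ is the quasilinear conic $v^2=a+bt^2$. Type IX is given by $B=C$ over $\bF_2(a,b,c)$.

\emph{Degrees $1$ and $2$.} Let $k=\bF_2(a_0,a,b,c)$ and $\alpha^2=a_0$. Define $B$ by the subfield $k(x,u)\subset k(\Gamma)$ of index $2$ in the following table, where $m\in\{1,2\}$ and $t$ also denotes the coordinate on $\bP^1$.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
\Gamma & x & u & \text{equation of }B & d & \chi\\\hline
C & t^2 & v+t^{2m+1} & u^2=a+bx+x^{2m+1} & 1 & 1-m\\
\bP^1_{k(\alpha)} & t^2 & \alpha+t^{2m+1} & u^2=a_0+x^{2m+1} & 2 & 1-m\\
C\otimes k(\alpha) & t & \alpha+t^3v & u^2=a_0+ax^6+bx^8 & 2 & -2\\\hline
\end{array}
\]
The three equations define double covers of $\bP^1$ of arithmetic genus $m$, $m$ and $3$. They are regular, also at infinity, by the Jacobian criterion with the derivatives in $a_0,a,b$ included. This gives all the required pairs with $d\le2$.

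\emph{Degree $2^r$, $r\ge2$.} Fix $j\in\{2,3\}$. Consider the restricted Lie algebra $\mathfrak g$ over $\bF_2$ with basis $\partial_0,\dots,\partial_j,\zeta_1,\dots,\zeta_m$ and relations
\[
[\partial_0,\partial_2]=\partial_1^{[2]}=\zeta_1,\qquad \zeta_i^{[2]}=\zeta_{i+1}\quad(\zeta_{m+1}=0).
\]
All other brackets and squares of basis elements are zero. When $m=0$ we also allow some of $\partial_1,\dots,\partial_{j-1}$ to be set equal to zero. In this way $\dim\mathfrak g$ takes any given value $r\ge2$. The $\partial_i$ generate $\mathfrak g$ as a restricted Lie algebra.

Embed $\mathfrak g$ in some $\mathfrak{gl}_n$, and let it act on $k'=\bF_2(\mathrm{GL}_n)(a,b,c)$ by left invariant derivations killing $a,b,c$. A basis of $\mathfrak g$ remains linearly independent over $k'$. By Jacobson's correspondence \cite[Chapter IV]{Ja}, the field of constants $k$ satisfies $[k':k]=2^r=d$.

Let $\Gamma=\Gamma_0\otimes_kk'$, where $\Gamma_0$ is $\bP^1_k$ or $C$. Extend the $\partial_i$ to derivations of $k(\Gamma)$ over $k(\Gamma_0)$, and put
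\[
D=\sum_{i=0}^jt^i\partial_i .
\]
Then $D^2=t^2\bigl([\partial_0,\partial_2]+\partial_1^2\bigr)=0$. So $\ker D$ is a subfield of index $2$. Let $B$ be the regular curve with this function field. We have $H^0(\cO_B)=k'\cap\ker D=k$, because the $\partial_i$ generate $\mathfrak g$.

The derivation $D$ maps $\cO_\Gamma$ to $t^*\cO_{\bP^1}(j)$. The $k'$-span of $D(k')$ contains $1$ and $t^j$, which generate this bundle. So $D$ induces an isomorphism
\[
\psi^*\lambda\cong\Omega_{\Gamma/B}\cong t^*\cO_{\bP^1}(j).
\]
Put $e=j\deg(t)$. By \eqref{deg}, $2(d-2\chi)=de$, so $\chi=d(2-e)/4$. For $\Gamma_0=\bP^1$ we get $e=2,3$, and for $\Gamma_0=C$ we get $e=4,6$. These values give types X, XI, XII and XIII respectively.
\end{proof}

\section{Applications}

\subsection{Base change and the main invariants}

\begin{proof}[Proof of Theorem~\ref{C}]
(1) For $p\ne2$ only types I--V, VII and VIII occur, so $\chi=1$ and $d\le9$. The surface $Z$ is $\Proj$ of the section ring of $L$, taken on the blowup of $\Delta$ or on $T$. These constructions commute with field extension. So it suffices to check that the classifying data remain of the same kind over $\bar k$.

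For $p\neq2$, regular conics are smooth, reduced conics are geometrically reduced, and a normal quadric is smooth or a cone over a smooth conic. Thus a pair $(S,E)$ stays in Table~1. The curve $E$ is smooth outside finitely many points, which are separable over $k$. Hence $\Delta$ stays curvilinear.

In types VII and VIII we must show that $T\otimes\bar k$ is normal. The curve $B$ and the generic fibre are smooth, and $T$ is smooth along the smooth locus of $\Gamma$. So only a fibre through a singular point of $\Gamma$ needs attention. This occurs only in type VII, over a $k$-point of $\bP^1$. The reduced components of that fibre are geometrically reduced, and $T$ is regular at their generic points. Hence $T$ is smooth at these points.

(2) Necessity follows from Tables 1 and 2. The pairs with $\chi\le0$ occur by Proposition~\ref{exist}. Table~1 gives $\chi=1$ and $2\le d\le9$. For $(\chi,d)=(1,1)$ take $z^2+x_0yz+x_1^2y^2+x_0^6s^2$ in \eqref{VII}; here $\Gamma$ and the generic fibre are smooth.

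(3) In types IX--XIII we have $k'\subset k^{1/2}$, so $d\le[k:k^2]$. If $\chi<0$, then \eqref{kk} gives $-4\chi\le[k:k^2]$.
\end{proof}

\subsection{Rational points}

\begin{proof}[Proof of Theorem~\ref{D}]
If $Z$ is $k$-rational, then $Y(k)\ne\emptyset$ by the Lang--Nishimura lemma. Conversely, let $d\ge3$ and $Y(k)\ne\emptyset$. Then $S$, respectively $B$, has a $k$-point.

In type VI this point would lift to a point of degree at most $2$ over $k$ on $\bP^2_F$, where $[F:k]=8$. In the conic type it would lift to such a point on $\Gamma$, where $[k':k]\ge4$. Both are impossible.

Types IV and V are rational. In type III the base is a regular conic with a $k$-point, so it is $\bP^1$. In type II, if the point maps to a regular point of the quadric, we project from it. Otherwise the quadric is a cone, and $S$ is a $\bP^1$-bundle over a regular conic with a $k$-point.

Over a number field, $Y$ is birational to $\bP^2$, to a smooth quadric, or to the product of a conic and $\bP^1$. The Hasse principle follows from the Hasse--Minkowski theorem.

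Finally, put $P=(3x_0^2-x_1^2)(x_1^2-2x_0^2)$. Over $\mathbb Q$ the equations
\[
z^2+x_0^2y^2=x_1^2P\,s^2,\qquad z^2+y^2=x_0^4P\,s^2
\]
define marked conic bundles of types VII and VIII. Normality follows as in Lemma~\ref{normal}, since in the first case the fibre through the node of $\Gamma$ is reduced. Both are birational to the surface
\[
y^2+z^2=(3-t^2)(t^2-2),
\]
whose smooth models violate the Hasse principle by Iskovskikh \cite{Is}. The real locus of such a model has two connected components. So over $\mathbb R$ it has points and is not rational.
\end{proof}

\subsection{Some open questions}
We have not decided whether a smooth surface $Y$ of type VII or VIII with a $k$-point is always unirational over $k$. These are conic bundles with $K_Y^2=0$. It would also be interesting to extend the classification of index $3$ in \cite{FY} to arbitrary fields, where we expect new types in characteristic $3$ as well as in characteristic $2$.

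\end{document}
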